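\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\em Proof:} }{\hfill$\diamondsuit$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Separability by Circles, Spheres and Homothets\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex body separates one set from another if it contains the first and its
interior avoids the second. We determine the semialgebraic convex bodies
$B\subset\R^d$ for which separability by a homothet of $B$ can be decided in
linear time. If $B$ is planar, an ellipsoid or a simplex, a smallest separating
homothet is found in deterministic linear time for arbitrary collections of
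objects of constant complexity. For every other $B$, the decision problem
requires $\Omega(N\log N)$ time in the algebraic computation tree model, even
for $N$ points. We also find a largest circle separating two simple polygons in
linear time. These results answer two questions of Boissonnat, Czyzowicz,
Devillers and Yvinec.
\end{abstract}

\section{Introduction}

Let $B$ be a convex body in $\R^d$. A {\em homothet} of $B$ is a set $D=c+rB$,
with {\em center} $c\in\R^d$ and {\em ratio} $r>0$. We say that $D$
{\em separates} $P$ from $Q$ if $P\subseteq D$ and $Q\cap\Int D=\emptyset$.
When $B$ is a disk, this is circular separability. If either set may be the
inner one, the two orders are treated in turn.

Circular separability was first studied for finite sets of points. O'Rourke,
Kosaraju and Megiddo \cite{OKM} lift the points to a paraboloid, and obtain the
smallest separating circle in linear time and the largest ones in $O(N\log N)$
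time, where $N$ is the size of the input. Their separability test is linear in
any fixed dimension.

Boissonnat, Czyzowicz, Devillers and Yvinec \cite{BCDY} find the smallest circle
separating two simple polygons with $m$ and $n$ vertices in $O(m+n)$ time.
Their method extends to connected plane graphs and, in $O(n+m\log m)$ time, to
homothets of a convex curve. They leave open the case of polyhedra in higher
dimensions, and they ask for a subquadratic algorithm for the largest separating
circle. With Urrutia \cite{BCDUY}, they compute all locally largest circles
separating two sets of noncrossing segments in $O(N\log N)$ time. For crossing
segments they need $O(N\alpha(N)\log^2N)$ deterministic or
$O(N\alpha(N)\log N)$ expected time, where $\alpha$ is the inverse Ackermann
function. They point out that the $\Omega(N\log N)$ lower bound for the largest
circle does not apply to polygons. Query versions are studied in
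\cite{ABL,ADM}, and lower bounds for other separators in \cite{AHM}. Icking et
al.\ \cite{IKLM} show that basic properties of planar homothets fail in space.

In this paper we determine how far the linear bound of \cite{BCDY} extends. In
Section~3 we find a smallest separating homothet in $O(m+n)$ time when $B$ is
any planar semialgebraic convex body, or an ellipsoid or a simplex of any fixed
dimension. The two sets are arbitrary unions of $m$ and $n$ objects of constant
complexity, which may be curved, disconnected and crossing. In Section~4 we
prove that this list is complete: every other semialgebraic convex body requires
$\Omega(N\log N)$ time. In Section~5 we find a largest separating circle in
$O(m+n)$ time when the outer set is a simple polygon, and in $O(m+n\log n)$ time
when it is an arbitrary set of segments. All the algorithms are deterministic.

The algorithm of Section~3 is that of Clarkson \cite{Cla}, as derandomized by
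Chazelle and Matou\v{s}ek \cite{CM}. Following Amenta \cite{Ame}, what it needs
is a Helly-type theorem. For balls this is a short consequence of the lifting.
For planar bodies we use the nonplanarity of $K_5$, in the manner of
\cite{Mat97,GPP}.

\section{Preliminaries}

The dimension $d$ and the body $B$ are fixed. The body is compact, convex and
semialgebraic, and the origin is interior to it. Thus two homothets with the
same center are nested. An {\em object} is a nonempty compact set defined by a
bounded number of polynomial inequalities of bounded degree, for example a
segment, a simplex or a circular arc. The set $P$ always has at least two
points, and $Q$ is nonempty.

We use the real RAM, in which a semialgebraic problem of constant size is solved
in constant time. Lower bounds refer to algebraic computation trees.

The {\em lifting} represents the ball with center $c$ and radius $r$ by the point
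$(c,t)\in\R^{d+1}$, where $t=|c|^2-r^2$. A point $x$ is inside, on or outside the
sphere according to the sign of
\begin{equation}\label{power}
|x|^2-2\,c\cdot x+t ,
\end{equation}
which is an affine function of $(c,t)$.

We shall use the following known results.

{\em Nets} \cite{CM}. Consider $N$ items, each given by $O(1)$ reals, and the
subsets of items, called ranges, cut out by a fixed semialgebraic condition with
$O(1)$ real parameters. For fixed $\eps>0$, one can compute in deterministic
$O(N)$ time an {\em $\eps$-net} of constant size, that is, a set of items meeting
every range with more than $\eps N$ elements.

{\em The van Kampen--Flores theorem} (see \cite{Mat03}). Under any continuous map
of the graph $K_5$ into the plane, the images of some two vertex-disjoint edges
meet.

{\em Ben-Or's theorem} \cite{Ben}. An algebraic computation tree that decides
membership in a subset of $\R^n$ with $K$ connected components has depth
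$\Omega(\log K-n)$.

{\em The Maschke--Pick--Berwald theorem} (see \cite{NS}). Consider a connected
$C^\infty$ hypersurface of $\R^d$, $d\ge3$, with nondegenerate second fundamental
form. At each point, write it as a graph over its tangent hyperplane. If the
cubic Taylor term is always divisible by the quadratic one, then the
hypersurface lies on a quadric.

\section{Smallest Separating Homothets}

Let $P$ and $Q$ be unions of $m$ and $n$ objects. Fix two distinct points
$p_1,p_2$ of $P$, and call a homothet containing both a {\em candidate}. Each
object of $P$ gives an {\em inner constraint}: it must lie in $D$. Each object of
$Q$ gives an {\em outer constraint}: it must avoid $\Int D$.

Order the homothets lexicographically by $(r,c)$, and denote this order by
$\prec$. For a set $G$ of constraints, let $\opt(G)$ be the first candidate that
satisfies $G$, or a largest element $\infty$ if there is none. This is well
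defined, because constraints are closed conditions and the candidates of ratio
at most $r$ form a compact set. We call $G$ a {\em basis} if
$\opt(G\setminus\{h\})\prec\opt(G)$ for every $h\in G$. Every set of constraints
contains a basis with the same optimum. The next lemmas bound the size of a
basis.

\begin{lemma}\label{ball}
If $B$ is the unit ball, a basis has at most $d+2$ elements.
\end{lemma}

\begin{proof}
By (\ref{power}), the lifted candidates form a convex set, and each constraint
is an intersection of halfspaces, one for each point of the object. The function
$r^2=|c|^2-t$ is convex and is constant on no segment. Inside a segment it is
therefore strictly less than the larger of its two end values. Hence the set $C$
of candidates preceding $\opt(G)$ is convex. For $h\in G$, let $C_h$ be the convex
set of members of $C$ satisfying $h$. If $G$ is a basis, the sets $C_h$ have no
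common point, but any $|G|-1$ of them do. Helly's theorem in $\R^{d+1}$ gives
$|G|\le d+2$.
\end{proof}

For planar bodies, the following paths replace the segments of the lifted space.
Neither smoothness nor strict convexity is assumed.

\begin{lemma}\label{pencil}
Let $d=2$, and let $D_0,D_1$ be homothets whose interiors meet. They are joined
by a continuous path of homothets $D$ such that
\[
D_0\cap D_1\subseteq D,\qquad \Int D\subseteq\Int D_0\cup\Int D_1,\qquad
D\preceq\max(D_0,D_1).
\]
\end{lemma}

\begin{proof}
If $D_0$ and $D_1$ are nested, interpolate $(c,r)$ linearly. Otherwise
$\partial D_0$ has points outside $D_1$ and points in $\Int D_1$. A maximal arc of
$\partial D_0$ in $\Int D_1$ then has distinct endpoints
$a,b\in\partial D_0\cap\partial D_1$. If this arc is straight, the open segment
$(a,b)$ lies in $\Int D_1$. If not, $(a,b)$ lies in $\Int D_0$, since the
complementary arc leaves $D_1$ and is not straight either. Exchanging names if
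necessary, we assume $(a,b)\subset\Int D_0$. Choose coordinates with $a=(0,0)$ and
$b=(1,0)$.

Write $B=\{(x,y): y_0\le y\le y_1,\ f_-(y)\le x\le f_+(y)\}$, with $f_-$ convex
and $f_+$ concave, and let $\ell=f_+-f_-$. The homothets that meet the $x$-axis
exactly in $[a,b]$ are
\[
D(s)=\frac{B-(f_-(s),s)}{\ell(s)},\qquad y_0\le s\le y_1,\quad \ell(s)>0 .
\]
We claim that the part of $D(s)$ above the axis decreases as $s$ increases. Let
$s<s'$, and suppose that $D(s')$ has a point at height $y>0$. The function
$\chi(s)=s+y\ell(s)$ is concave, and $s'<\chi(s')\le y_1\le\chi(y_1)$. It follows
that $\chi(s)\le\chi(s')$. The section of $D(s)$ at height $y$ is the interval
$[y\mu_-,\,1+y\mu_+]$, where $\mu_\pm$ is the mean slope of $f_\pm$ on
$[s,\chi(s)]$. Passing from $s$ to $s'$ can only increase $\mu_-$ and decrease
$\mu_+$, which proves the claim. Symmetrically, the part of $D(s)$ below the axis
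increases with $s$.

We have $D_0=D(s_0)$ for some $s_0$. Suppose first that $D_1=D(s_1)$, and let $s$
run from $s_0$ to $s_1$. The claim gives the first inclusion, and gives the second
away from the axis. On the axis, the second follows from $(a,b)\subset\Int D_0$.
The ratio of $D(s)$ is $1/\ell(s)$. As $\ell$ is concave, either this ratio is
less than the larger end ratio for all intermediate $s$, or $\ell$ is constant
between $s_0$ and $s_1$. In the latter case $f_-$ is affine there, so the center
moves along a segment, monotonically for the lexicographic order. In both cases
$D(s)\preceq\max(D_0,D_1)$.

Suppose finally that $D_1$ meets the axis in a segment longer than $[a,b]$. Since
$a,b\in\partial D_1$, the axis supports $D_1$, which lies above it, say. The
homothety shrinking that segment to $[a,b]$ maps $D_1$ onto $D(y_0)\subset D_1$.
By the claim, $D_0\cap D_1\subseteq D(y_0)$. We go from $D_0$ to $D(y_0)$ as
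above, and then to $D_1$ by linear interpolation.
\end{proof}

\begin{lemma}\label{plane}
If $d=2$, a basis has at most $16$ elements.
\end{lemma}

\begin{proof}
Otherwise some basis $G$ contains nine constraints of the same kind, inner or
outer. For each of them put $D_h=\opt(G\setminus\{h\})\prec\opt(G)$. Five of these
candidates have interior points on the same side of the line $p_1p_2$. Each of
the five contains a triangle with base $p_1p_2$ on that side, so their interiors
meet pairwise.

Join each pair $D_h,D_{h'}$ of these five by the path of Lemma~\ref{pencil}.
Every homothet on this path is a candidate, precedes $\opt(G)$, and satisfies
$G\setminus\{h,h'\}$. The centers of these homothets form a continuous image of
$K_5$. Hence two paths with disjoint pairs of indices carry homothets $D$ and
$D'$ with the same center. They are nested, say $D\subseteq D'$.

Each of the five constraints is satisfied by $D$ or by $D'$, and the other
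constraints of $G$ are satisfied by both. If the five are outer, then $D$
satisfies $G$. If they are inner, then $D'$ does. This contradicts the definition
of $\opt(G)$.
\end{proof}

\subsection{The Algorithm}

Let $k$ bound the size of a basis, and let $\eps=1/(4k(k+1))$. The ranges are the
sets of constraints violated by one homothet. Let $N_0$ be $4(k+1)$ times the
bound on the size of an $\eps$-net.

\medskip
\noindent{\bf Algorithm Smallest Separating Homothet}

{\em Input:} A set $H$ of $N$ constraints.

{\em Output:} $\opt(H)$.
\begin{enumerate}
\item {\bf if} $N\le N_0$ {\bf then} compute $\opt(H)$ directly and return it.
\item $G\leftarrow$ an $\eps$-net of $H$.
\item {\bf repeat}
\begin{itemize}
\item[3.1.] Compute $D=\opt(G)$ recursively; {\bf if} $D=\infty$ {\bf then} return $\infty$.
\item[3.2.] $V\leftarrow$ the constraints of $H$ violated by $D$.
\item[3.3.] {\bf if} $V=\emptyset$ {\bf then} return $D$ {\bf else} $G\leftarrow G\cup V$.
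\end{itemize}
\end{enumerate}
\noindent{\bf End of the Algorithm}

\subsection{The Correctness of the Algorithm}

Since $G\subseteq H$, we always have $D\preceq\opt(H)$, so any returned value is
correct. Fix a basis $H^*\subseteq H$ with $\opt(H^*)=\opt(H)$. If
$V\ne\emptyset$, then $D\prec\opt(H^*)$, and so $D$ violates a constraint of
$H^*$. This constraint is not yet in $G$, and step~3.3 adds it. Thus $G$ is
enlarged at most $k$ times.

\subsection{The Complexity of the Algorithm}

The homothet $D$ satisfies the net, so $|V|\le\eps N$. There are therefore at most
$k+1$ recursive calls, each on at most $N/(4(k+1))+k\eps N=N/(2k+2)$ constraints.
Every homothet that occurs is the optimum of at most $N_0$ constraints, so a
violation test takes constant time. By quantifier elimination, the test consists
of $O(1)$ sign tests of polynomials in the input, and so the algorithm also fits
the model of our lower bound. The running time satisfies
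\[
T(N)\le(k+1)\,T\bigl(N/(2k+2)\bigr)+O(N),
\]
which gives $T(N)=O(N)$.

This settles planar bodies and, after an affine map, ellipsoids. If $B$ is a
simplex with outer facet normals $u_0,\dots,u_d$, then
$\{x: u_j\cdot x\le\max_{p\in P}u_j\cdot p \text{ for all } j\}$ is a homothet of
$B$, and it lies in every homothet containing $P$. It suffices to test this one
against $Q$. We have proved the following result.

\begin{theorem}\label{upper}
Let $B$ be a planar semialgebraic convex body, or an ellipsoid or a simplex of
any fixed dimension. Let $P$ and $Q$ be arbitrary unions of $m$ and $n$ objects.
In deterministic $O(m+n)$ time and space, one can find a smallest homothet of $B$
separating $P$ from $Q$, or report that there is none.
\end{theorem}

Two solid polyhedra with disjoint interiors are separated by a convex body if and
only if their boundaries are. This answers the question of \cite{BCDY} on higher
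dimensions.

\begin{corollary}
In any fixed dimension, spherical separability of two polyhedra with disjoint
interiors and triangulated boundaries can be decided in linear time, and the
smallest separating sphere can be found within the same bound.
\end{corollary}

\section{A Lower Bound for All Other Bodies}

In this section $d\ge3$, and $B$ is neither an ellipsoid nor a simplex. We use a
few points to confine the separating homothets to a small family with a parameter
$\tau\in[0,1]$. Further points exclude prescribed intervals of values of $\tau$.
Deciding separability then amounts to deciding whether these intervals cover
$[0,1]$.

For $n\ge2$ and $s\in[0,1]^n$, put $\delta=1/(2n-1)$, $a_i=s_i-\delta$ and
$b_i=s_i+\delta$. Call $s$ {\em uniform} if it is a permutation of
$(\frac1{2n},\frac3{2n},\dots,\frac{2n-1}{2n})$. If $s$ is uniform, every
$\tau\in[0,1]$ is within $\frac1{2n}<\delta$ of some $s_i$. If two coordinates of
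$s$ are equal, some $\tau\in[0,1]$ is at distance at least
$\frac1{2n-2}>\delta$ from every $s_i$.

An {\em encoding} assigns to each $s\in[0,1]^n$ two sets $P(s)$ and $Q(s)$ of
$O(n)$ points. Each point is a polynomial function, of degree at most two, of a
single $s_i$, with coefficients that may depend on $n$. We require that
\begin{itemize}
\item[(i)] if $s$ is uniform, no homothet separates $P(s)$ from $Q(s)$;
\item[(ii)] if two coordinates of $s$ are equal, some homothet does.
\end{itemize}

\begin{lemma}\label{encoding}
If there is an encoding for every $n$, then deciding separability of $N$ points
requires depth $\Omega(N\log N)$.
\end{lemma}

\begin{proof}
On any path between two distinct uniform vectors, two coordinates become equal.
So the set of $s\in[0,1]^n$ with a nonseparable instance has at least $n!$
components. The instance is computed from $s$ in $O(n)$ operations, and Ben-Or's
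theorem applies.
\end{proof}

The next lemma allows us to work near $B$.

\begin{lemma}\label{local}
For every neighborhood $U$ of $B$ in the space of homothets, there are finite
sets $P_0\subset\Int B$ and $Q_0\subset\R^d\setminus B$ such that every homothet
separating $P_0$ from $Q_0$ belongs to $U$.
\end{lemma}

\begin{proof}
Take dense sequences in $\Int B$ and in $\R^d\setminus B$. Suppose that, for each
$j$, some $D_j\notin U$ separates their first $j$ terms. For large $j$, the $D_j$
contain a fixed ball. They are uniformly bounded. Otherwise, along a subsequence,
their interiors would eventually contain any given point of some unbounded open
half-cylinder, and such a set includes terms of the second sequence. A
subsequence of the $D_j$ thus converges to a homothet that contains $B$ and has no
interior point outside $B$. This limit is $B$, a contradiction.
\end{proof}

Note that all homothets close enough to $B$ do separate $P_0$ from $Q_0$.

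Let $B^\circ=\{u: u\cdot x\le1 \text{ for all } x\in B\}$ be the polar body, and
let $g(x)=\max_{u\in B^\circ}u\cdot x$. Then $c+rB=\{x: g(x-c)\le r\}$. For
$x\in\partial B$, let $F(x)=\{u\in B^\circ: u\cdot x=1\}$. The derivative of $g$ at
$x$ in direction $\xi$ is $\max_{u\in F(x)}u\cdot\xi$. The body $B$ is
{\em smooth} if every $F(x)$ is a single point, or equivalently if
$\partial B^\circ$ contains no segment.

\subsection{Nonsmooth Bodies}

Let $X$ be the set of extreme points of $B^\circ$. Call a pair of distinct points
of $X$ an {\em edge} if the segment joining them lies in $\partial B^\circ$, that
is, in some $F(x)$.

\begin{lemma}\label{cases}
If $B$ is not smooth, one of the following holds.
\begin{itemize}
\item[(I)] A set $A$ of $d$ points of $X$ spans a hyperplane that strictly
separates the ends of an edge $u_1u_2$.
\item[(II)] Every $F(x)$ is a simplex. There are a set $A$ of $d-1$ points of $X$,
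an affine map $\pi=(\pi_1,\pi_2):\R^d\to\R^2$ whose zero set is the affine hull of
$A$, and edges $u_1u_2$ and $u_3u_4$, such that $\pi$ sends $u_1,u_2,u_3,u_4$ to
$(1,0)$, $(0,1)$, $(-\kappa_3,0)$, $(0,-\kappa_4)$, with $\kappa_3,\kappa_4>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that (I) fails. A {\em circuit} is a minimal affinely dependent subset of
$X$. Its points are extreme, so its dependence has at least two coefficients of
each sign. Two points $u,u'$ of a circuit with coefficients of the same sign do
not form an edge. Indeed, delete $u'$, extend the rest of the circuit to an affine
basis in $X$, and delete $u$. The remaining $d$ points span a hyperplane which, by
the dependence, strictly separates $u$ from $u'$. In particular no $F(x)$ contains
a circuit, so every $F(x)$ is a simplex.

Since $B$ is neither smooth nor a simplex, there is an affinely spanning set
$T\subseteq X$ of $d+2\ge5$ points that contains an edge. It contains exactly one
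circuit, and hence also a pair that is not an edge. Call two disjoint pairs in $T$
{\em skew} if their union is affinely independent. This defines a connected graph
on the pairs. To see this, note first that two intersecting pairs are both
disjoint from a third. Next, if disjoint pairs $ab$ and $a'b'$ are not skew, they
form the circuit. With a fifth point $o$, consecutive pairs of the sequence
$ab,\ oa',\ bb',\ oa,\ a'b'$ are then skew.

So some edge $u_1u_2$ is skew to a pair that is not an edge. Extend these four
points to an affine basis $A\cup\{u_1,u_2\}$ in $X$, and let $\pi_1,\pi_2$ be the
barycentric coordinates belonging to $u_1,u_2$. As $A$ contains a pair that is not
an edge, its convex hull meets $\Int B^\circ$. Thus the origin is interior to
$\pi(B^\circ)$.

No point $u\in X$ is mapped to the open negative quadrant, since the hyperplane
spanned by $A\cup\{u\}$ would strictly separate $u_1$ from $u_2$. The extreme
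points of $\pi(B^\circ)$ are images of points of $X$. Hence a boundary point of
$\pi(B^\circ)$ in this quadrant lies inside a boundary segment $\pi(u_3)\pi(u_4)$
with $u_3,u_4\in X$. The pair $u_3u_4$ is an edge, because $\pi$ maps interior
points to interior points. The hyperplanes $\pi_1=0$ and $\pi_2=0$ are spanned by
points of $X$, so neither strictly separates $u_3$ from $u_4$. Therefore
$\pi(u_3)$ and $\pi(u_4)$ lie in the closed negative quadrant, one on each
half-axis.
\end{proof}

\begin{lemma}\label{nonsmooth}
If $B$ is not smooth, there is an encoding for every $n$.
\end{lemma}

\begin{proof}
We first write a system $\Sigma(s)$ of conditions on an affine function $\eta$ on
$\R^d$. We then simulate these conditions by points.

{\em The system in case (I).} Let $w$ be the affine function with $w=0$ on $A$ and
$w(u_1)=1$. Take $x$ with $u_1,u_2\in F(x)$. The range of $w$ on $F(x)$ is an
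interval $[w_-,w_+]$ with $w_-<0<w_+$. Let $\theta_i$ be the affine function of
one variable with $\theta_i(w_+)=a_iw_+$ and $\theta_i(w_-)=b_iw_-$. The system is
\[
\eta=0\text{ on }A,\qquad 0\le\eta(u_1)\le1,\qquad
\min_{F(x)}\,(\eta-\theta_i\circ w)\le0\quad(1\le i\le n).
\]
The first two conditions say that $\eta=\tau w$ with $\tau\in[0,1]$. The $i$-th
minimum is then $\min\{(\tau-a_i)w_+,\,(\tau-b_i)w_-\}$, which is positive exactly
when $\tau\in(a_i,b_i)$.

{\em The system in case (II).} Let $w=\pi_1-\pi_2$. The system consists of
$\eta=0$ on $A$, $0\le\eta(u_1)\le1$, $-1\le\eta(u_2)\le0$ and, for each $i$,
\[
\min\{\eta(u_1)-a_i,\ \eta(u_2)+b_i\}\le0,\qquad
\min\{\eta(u_3)+\kappa_3b_i,\ \eta(u_4)-\kappa_4a_i\}\le0 .
\]
Thus $\eta=\tau_1\pi_1-\tau_2\pi_2$ with $\tau_1,\tau_2\in[0,1]$. The two displayed
conditions read ``$\tau_1\le a_i$ or $\tau_2\ge b_i$'' and ``$\tau_1\ge b_i$ or
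$\tau_2\le a_i$''. If $(\tau_1+\tau_2)/2\in(a_i,b_i)$, the first fails when
$\tau_1\ge\tau_2$, and the second fails when $\tau_1\le\tau_2$. If
$\tau_1=\tau_2\notin(a_i,b_i)$, both hold.

In both cases, $\Sigma(s)$ has no solution if the intervals $(a_i,b_i)$ cover
$[0,1]$, and it has the solution $\tau w$ if $\tau\in[0,1]$ is not covered.

{\em Passing to homothets.} For a small $\Delta>0$, to be chosen last, associate
with $\eta(u)=u\cdot v+\rho$ the homothet $D_\eta=\Delta v+(1+\Delta\rho)B$. Every
homothet has this form. For $x\in\partial B$ and $y\in\R^d$, as $\Delta\to0$,
\begin{equation}\label{limit}
\frac{1+\Delta\rho-g(x+\Delta y-\Delta v)}{\Delta}\ \longrightarrow\
\Psi_{x,y}(\eta):=\min_{u\in F(x)}\bigl(\eta(u)-u\cdot y\bigr),
\end{equation}
uniformly for bounded $y$ and $\eta$, since $g$ is Lipschitz. The left side is
positive, zero or negative according as $x+\Delta y$ is inside $D_\eta$, on its
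boundary or outside.

{\em Bounding $\eta$.} The function $g$ is differentiable almost everywhere. Its
gradients do not all lie in a hyperplane, for then $g$ would be affine along a
line. Choose $z_0,\dots,z_d\in\partial B$ with affinely independent gradients
$\nu_0,\dots,\nu_d$. Put $\|\eta\|=\max_j|\eta(\nu_j)|$, and fix $C>\|w\|$. Place
the points $(1-C\Delta)z_j$ in $P$ and the points $(1+C\Delta)z_j$ in $Q$. Add the
sets $P_0,Q_0$ of Lemma~\ref{local}.

By (\ref{limit}), for small $\Delta$ every $D_{\tau w}$ with $\tau\in[0,1]$
separates these points. Conversely, let $D_\eta$ separate them. The first-order
expansion of $g$ at $z_j$ gives $|\eta(\nu_j)|\le C+e\,(C+\|\eta\|)$, where
$e\to0$ as $\Delta\to0$ and $D_\eta\to B$. For a small neighborhood $U$,
independent of $n$, and for small $\Delta$, we have $e\le1/2$. Hence
$\|\eta\|\le3C$.

{\em Simulating the system.} Write each equation of $\Sigma(s)$ as two
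inequalities, so that every condition has the form $\psi(\eta)\ge0$ or
$\psi(\eta)\le0$. By compactness, there is $\eps>0$ such that, for uniform $s$, the
system has no solution with $\|\eta\|\le3C$ even when every condition is relaxed
by $4\eps$.

We claim that each $\psi$ is within $\eps$ of some $\Psi_{x,y}$ on the ball
$\|\eta\|\le3C$, with $x$ fixed and $y$ affine in one $s_i$. As $F(x)$ lies in a
hyperplane that misses the origin, every affine function on $F(x)$ has the form
$u\mapsto u\cdot y$. This proves the claim for the minima of case (I). For the
minima of case (II), take a simplex $F(x)$ containing the edge. Prescribe
$u\cdot y$ at the two ends of the edge, and make it a large negative constant at
the other vertices.

There remains $\psi(\eta)=\eta(u_0)-a$ with $u_0\in X$. Take $F(x)\ni u_0$, and an
open neighborhood $O$ of $u_0$ on which $|\eta-\eta(u_0)|\le\eps$ whenever
$\|\eta\|\le3C$. Since $u_0$ is extreme, it lies outside the compact convex hull of
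$F(x)\setminus O$. So some affine function $\ell$ has maximum $0$ on $F(x)$ and is
negative on $F(x)\setminus O$. It suffices to take $u\cdot y=a+K\ell(u)$ on $F(x)$,
with $K$ large. This proves the claim.

For a condition $\psi\ge0$, place $x+\Delta(y-2\eps x)$ in $P$. For a condition
$\psi\le0$, place $x+\Delta(y+2\eps x)$ in $Q$. Choose $\Delta$ so small that the
error in (\ref{limit}) is at most $\eps$ for all these points, all $s\in[0,1]^n$
and all $\|\eta\|\le3C$. Note that $\Psi_{x,y\mp2\eps x}=\Psi_{x,y}\pm2\eps$. So,
for such $\eta$, each point is on the correct side of $\partial D_\eta$ if its
condition holds, and only if its condition relaxed by $4\eps$ holds. This gives
(i) and (ii).
\end{proof}

\subsection{Smooth Bodies}

Assume now that $B$ is smooth. Let $\cal R$ be the set of points near which
$\partial B$ is a $C^\infty$ hypersurface of positive curvature. Near such a point
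write $B=\{\phi\le0\}$ with $\nabla\phi\ne0$. The Hessian $\phi''$ is positive
definite on the tangent space. Write $F(x)=\{u(x)\}$. The map $u$ is a local
embedding of $\cal R$ into $\partial B^\circ$.

Moreover, $u({\cal R})$ is dense in $\partial B^\circ$. Indeed, the Gauss map is
semialgebraic and onto the sphere. The part of $\partial B$ that is not $C^\infty$
has dimension at most $d-2$, and so does its image. The image of the points of
zero curvature has measure zero by Sard's theorem.

For a point $\sigma\notin B$, let
\[
Z(\sigma)=\{x\in{\cal R}: \nabla\phi(x)\cdot(x-\sigma)=0\}.
\]
At a point $x$ of $Z(\sigma)$, the function $\nabla\phi(x)\cdot(x-\sigma)$ has
positive derivative $\phi''(x)[x-\sigma,x-\sigma]$ in the tangent direction
$x-\sigma$. Thus $Z(\sigma)$ is a manifold of dimension $d-2\ge1$ near $x$, and it
persists there when $\sigma$ moves slightly. Neither $\cal R$ nor
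$\partial B^\circ$ contains a segment. So no nonempty open part of $Z(\sigma)$, nor
its image under $u$, lies in a $(d-2)$-flat.

Call $\sigma$ {\em balanced} if there is a vector $v$ such that
\begin{equation}\label{balanced}
\phi''(x)[x-\sigma,x-\sigma]+\nabla\phi(x)\cdot v=0\qquad\text{for all }x\in Z(\sigma).
\end{equation}
This condition depends neither on the local equations $\phi$ nor on the affine
coordinates.

\begin{lemma}\label{unbalanced}
Some point $\sigma\notin B$ is not balanced.
\end{lemma}

\begin{proof}
We suppose that all are balanced, and show that $B$ is an ellipsoid.

{\em Each component of $\cal R$ lies on a quadric.} At a given point of $\cal R$,
choose affine coordinates $(y,z)\in\R^{d-1}\times\R$ in which $\phi=f(y)-z$ and
$f(y)=\frac12|y|^2+f_3(y)+O(|y|^4)$, where $f_3$ is a cubic form. Take
$\sigma=(0,-\eps^2/2)$. Near the origin, $Z(\sigma)$ has the equation
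$y\cdot\nabla f-f=\eps^2/2$, that is,
\[
|y|^2+4f_3(y)+O(|y|^4)=\eps^2 .
\]
For each unit vector $\theta$ there is a solution $y=\eps\theta+O(\eps^2)$. At this
solution $\nabla f=\eps\theta+O(\eps^2)$, and the first term of (\ref{balanced}) is
\[
f''(y)[y,y]=|y|^2+6f_3(y)+O(\eps^4)=\eps^2+2\eps^3f_3(\theta)+O(\eps^4).
\]
So there are a number $\lambda_\eps$ and a vector $\beta_\eps$ such that, uniformly
in $\theta$,
\[
f_3(\theta)=\lambda_\eps+\beta_\eps\cdot(\theta+O(\eps))+O(\eps).
\]
Comparing the values at $\theta=\pm\beta_\eps/|\beta_\eps|$ shows that $\beta_\eps$,
and then $\lambda_\eps$, stay bounded as $\eps\to0$. In the limit, $f_3$ is affine on
the unit sphere. Being odd, it is linear there, so $f_3(y)=|y|^2\,\beta\cdot y$. By
the Maschke--Pick--Berwald theorem, each component of $\cal R$ lies on a quadric.
This quadric is projectively nonsingular, since singular quadrics are cones or
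cylinders and have zero curvature.

{\em All components lie on the same quadric.} Let ${\cal R}_1,{\cal R}_2$ be two
components. Put $\hat x=(x,1)$, and write their equations as
$\phi_i(x)=\langle\hat x,\hat x\rangle_i$, with nondegenerate symmetric bilinear
forms on $\R^{d+1}$. Let $e_i\ne0$ be the vector with $\langle\hat x,e_i\rangle_i=1$
for all $x$. Two nonparallel tangent hyperplanes, one of each component, have a
common point outside $B$. So for a nonempty open set of points $\sigma\notin B$,
the set $Z(\sigma)$ meets both components.

Take such a $\sigma$, and $x\in Z(\sigma)\cap{\cal R}_i$. Then
$\langle\hat x,\hat\sigma\rangle_i=0$, and Taylor's formula gives
$\phi_i''[x-\sigma,x-\sigma]=2\phi_i(\sigma)$. Equation (\ref{balanced}) becomes
\[
\langle\hat x,\ \phi_i(\sigma)e_i+(v,0)\rangle_i=0 .
\]
These points $x$ do not lie in a $(d-2)$-flat, so the vectors $\hat x$ span the
orthogonal complement of $\hat\sigma$. Hence $\phi_i(\sigma)e_i+(v,0)$ is a multiple
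of $\hat\sigma$. The vector $v$ is the same for $i=1,2$, so
$\phi_1(\sigma)e_1-\phi_2(\sigma)e_2$ is a multiple of $\hat\sigma$ too. For $\sigma$
outside a line, $\hat\sigma$ is not in the span of $e_1$ and $e_2$, and this multiple
is zero. So $\phi_1e_1=\phi_2e_2$ identically, and the quadrics coincide.

{\em Conclusion.} The set $u({\cal R})$ lies on the dual quadric. By density, a
nonzero polynomial $q$ of degree at most two vanishes on $\partial B^\circ$. We may
assume $q<0$ at some interior point of $B^\circ$. On every line through this point,
$q$ has a root on each side. So the quadratic part of $q$ is positive definite and
$B^\circ=\{q\le0\}$. Thus $B^\circ$, and with it $B$, is an ellipsoid.
\end{proof}

\begin{lemma}\label{smooth}
If $B$ is smooth, there is an encoding for every $n$.
\end{lemma}

\begin{proof}
Take $\sigma$ from Lemma~\ref{unbalanced}; then $Z(\sigma)\ne\emptyset$. The set
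$u(Z(\sigma))$ affinely spans the hyperplane $u\cdot\sigma=1$, so there are
$x_1,\dots,x_d\in Z(\sigma)$ with linearly independent normals. Place these points
in both $P$ and $Q$, which forces them onto the boundary of a separating homothet.
Add the sets $P_0,Q_0$ of Lemma~\ref{local} for a small neighborhood $U$. By the
implicit function theorem, the homothets near $B$ whose boundaries pass through
$x_1,\dots,x_d$ form a $C^\infty$ arc
\[
D_t=T_t^{-1}(B),\qquad T_t(x)=(1+t)x+v(t),\qquad v(0)=0 .
\]
Differentiating $\phi(T_tx_j)=0$ gives $v'(0)=-\sigma$.

Choose $x'\in{\cal R}$ with $\nabla\phi(x')\cdot(x'-\sigma)>0$. For small $t$ and
$t'$, the function $\phi(T_tT_{t'}^{-1}x')$ has the sign of $t-t'$. Place $x'$ in $Q$
and $T_\Delta^{-1}x'$ in $P$. If $U$ and $\Delta>0$ are small, the homothets
separating the points placed so far are exactly the $D_{\Delta\tau}$ with
$\tau\in[0,1]$. The choice of $U$ does not depend on $n$.

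Put $\Phi(x,t)=\phi(T_tx)$. For $x\in Z(\sigma)$ we have $\Phi(x,0)=\Phi_t(x,0)=0$,
and $\Phi_{tt}(x,0)$ is the left side of (\ref{balanced}) for the vector $v''(0)$.
As $\sigma$ is not balanced, $\Phi_{tt}(x_0,0)=2\kappa\ne0$ for some
$x_0\in Z(\sigma)$.

All derivatives are now taken at $(x_0,0)$. A suitable multiple $\xi_1$ of
$x_0-\sigma$ satisfies $\nabla\Phi\cdot\xi_1=0$ and $\nabla\Phi_t\cdot\xi_1=1$. Choose
$\xi_2$ with $\nabla\Phi\cdot\xi_2=1$, and let $\gamma=\frac12\phi''[\xi_1,\xi_1]$. For
bounded $\lambda,\mu,\tau$, Taylor's formula gives
\[
\Phi(x_0+\Delta\lambda\xi_1+\Delta^2\mu\xi_2,\ \Delta\tau)
=\Delta^2(\kappa\tau^2+\lambda\tau+\mu+\gamma\lambda^2)+O(\Delta^3).
\]
For each $i$, take the point given by $\lambda=-2\kappa s_i$ and
$\mu=\kappa(s_i^2-\delta^2)-\gamma\lambda^2$. The right side becomes
\[
\kappa\Delta^2\bigl((\tau-s_i)^2-\delta^2\bigr)+O(\Delta^3).
\]
Place this point in $Q$ if $\kappa>0$, and in $P$ if $\kappa<0$. Let $\Delta$ be small
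in terms of $n$. Then the point is on the wrong side of $\partial D_{\Delta\tau}$
when $|\tau-s_i|\le\frac1{2n}$, and on the correct side when
$|\tau-s_i|\ge\frac1{2n-2}$. This gives (i) and (ii).
\end{proof}

Lemmas~\ref{encoding}, \ref{nonsmooth} and \ref{smooth}, together with
Theorem~\ref{upper}, give the classification.

\begin{theorem}\label{class}
Let $B$ be a semialgebraic convex body in $\R^d$. Separability by a homothet of $B$
can be decided in linear time if and only if $d\le2$, or $B$ is an ellipsoid, or $B$
is a simplex. In every other case, an algebraic computation tree deciding
separability of two point sets with $N$ points in all has depth $\Omega(N\log N)$.
\end{theorem}

The lower bound does not depend on allowing contact with the boundary. Move the
points of $P\setminus P_0$ slightly towards the origin, and those of
$Q\setminus Q_0$ slightly away from it. The separation in (ii) becomes strict, and
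(i) survives by compactness.

\section{Largest Separating Circles}

We return to disks in the plane. Let $P$ be a set of $m$ points in any order. This
covers polygons and sets of segments, since a disk contains a segment when it
contains its endpoints. Let $Q$ be a simple closed polygonal curve with $n$ edges,
with $P$ on either side of it, or else an arbitrary set of $n$ segments. We shall
show that a largest separating disk is centered on one of a constant number of
paths in a medial axis.

Let $\Omega$ be the interior of a simple polygon. For $c\in\Omega$, let $r(c)$ be the
distance from $c$ to $\partial\Omega$, and let $D(c)$ be the closed disk with center
$c$ and radius $r(c)$. The {\em medial axis} $M$ of $\Omega$ is a tree of segments and
parabolic arcs. It has linear size and can be computed in deterministic linear time
\cite{CSW}. Every disk with interior in $\Omega$ lies in some $D(c)$ with $c\in M$. We
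split each edge at most once, so that $r$ is constant or strictly monotone on it, and
we root $M$ at a point $c_0\in\Omega$.

If $c$ is interior to an edge, $D(c)$ touches $\partial\Omega$ at exactly two points.
The radii to these points are the {\em spokes} of $c$, and the edge bisects the angle
between them. A point inside a spoke has a unique nearest boundary point. So the
spokes of $c$ meet $M$ only at $c$, and spokes of different points do not meet in
$\Omega$. The two spokes of $c$ cut $\Omega$ into two open parts. One part, denoted by
$\Omega_c$, contains the descendants of $c$; the other contains the rest of
$M\setminus\{c\}$.

The first lemma below is due to Augustine et al.\ \cite{ADM}. We include a proof
that covers boundary points. The second is in the spirit of their guiding circles.

\begin{lemma}\label{between}
If $c$ lies on the path of $M$ between $c'$ and $c''$, and $D(c')$ and $D(c'')$ have
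two common points, then $D(c')\cap D(c'')\subseteq D(c)$.
\end{lemma}

\begin{proof}
The interiors of the two disks meet. By continuity, it suffices to treat a point $p$
interior to both, and a point $c\ne c',c''$ interior to an edge. The polygonal line
$c'pc''$ lies in $\Omega$, so it meets a spoke $cq$ at a point $x$, say on $c'p$. Then
$|x-p|<r(c')-|x-c'|\le|x-q|$. Hence $|c-p|<|c-x|+|x-q|=r(c)$.
\end{proof}

Given $L>0$, call an edge of $M$ {\em marked} if $r$ strictly increases along it away
from the root, and if it has an interior point $c$ with $r(c)>L/4$ and $|c-c_0|\le L$.

\begin{lemma}\label{packing}
The marked edges are covered by at most $50$ paths starting at the root.
\end{lemma}

\begin{proof}
Consider the marked edges that have no marked edge below them. On each, choose a point
$c$ as in the definition. None of these points is a descendant of another, and their
spokes do not cross, so the regions $\Omega_c$ are disjoint.

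The region $\Omega_c$ contains an open sector of $D(c)$ bounded by the two spokes. If
its angle is $2\theta$, the derivative of $r$ along the edge, away from the root, is
$-\cos\theta$. As $r$ increases, $2\theta\ge\pi$. We thus obtain disjoint half-disks of
radius $L/4$ in the disk of radius $5L/4$ about $c_0$. Comparing areas, there are at
most $50$ of them.
\end{proof}

\subsection{The Algorithm}

As before, $p_1$ and $p_2$ are distinct points of $P$. Their midpoint $o$ is interior
to every separating disk.

\medskip
\noindent{\bf Algorithm Largest Separating Circle}

{\em Input:} The sets $P$ and $Q$.

{\em Output:} A largest disk separating $P$ from $Q$, if one exists.
\begin{enumerate}
\item Find a separating disk by Theorem~\ref{upper}; stop if there is none.
\item Stop if there are arbitrarily large separating disks. Otherwise find an upper
bound $\bar r$ on their radii, and the length $w$ of the diagonal of the bounding box
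of their centers.
\item Let $\Omega$ be the set of points $x$, in the open square of side $6\bar r$
centered at $o$, such that the segment $ox$ avoids $Q$. Compute $\Omega$ and $M$.
\item Root $M$ at a point $c_0$ such that $D(c_0)$ contains the disk of step~1. Set
$L=r(c_0)+w$, and find the paths of Lemma~\ref{packing}.
\item {\bf for} each path $\Pi$, set $S\leftarrow P$, and {\bf while} $S\ne\emptyset$ {\bf do}
\begin{itemize}
\item[5.1.] Compute a $\frac12$-net $R$ of $S$ for the complements of disks.
\item[5.2.] Cut $\Pi$ at its last point $c$ such that $D(c)\supseteq R\cup\{p_1,p_2\}$.
\item[5.3.] $S\leftarrow S\setminus D(c)$.
\end{itemize}
\item Output the largest $D(c)$ with $c=c_0$ or $c$ on one of the shortened paths.
\end{enumerate}
\noindent{\bf End of the Algorithm}

\subsection{The Correctness of the Algorithm}

A disk containing $P$ is separating if and only if its interior lies in $\Omega$. When
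$Q$ is a simple polygon, $\Omega$ is bounded by a simple star-shaped polygon. When $Q$
is a set of segments, a segment aligned with $o$ may leave a radial slit in $\Omega$.
We open each slit symbolically into a wedge of infinitesimal angle, with apex at its
tip. This does not change the optimum, since the interior of any given separating disk
avoids all sufficiently thin such wedges.

Let $r^*$ be the largest radius of a separating disk. Every center of a separating disk
is within $r^*$ of $p_1$, so $w\le2\sqrt2\,r^*$. Also $r(c_0)\le r^*$. Hence $L<4r^*$.

By Lemma~\ref{between}, the points $c\in M$ with $D(c)\supseteq P$ form a subtree
containing $c_0$. They lie within distance $w\le L$ of $c_0$. Every largest separating
disk is centered on this subtree. Suppose that $r(c_0)<r^*$. On the path from $c_0$ to
an optimal center, let $c^*$ be the first point with $r(c^*)=r^*$. The function $r$
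strictly increases on the edge along which $c^*$ is reached, and it exceeds $L/4$ just
before $c^*$. This edge is therefore marked, and $c^*$ lies on one of the paths.

Step~5.2 never removes a point whose disk contains $P$. A point deleted in step~5.3
lies in both $D(c_0)$ and $D(c)$. By Lemma~\ref{between}, it lies in every disk of the
remaining path. So each path is finally reduced to exactly those of its points whose
disks contain $P$, and step~6 outputs a disk of radius $r^*$.

\subsection{The Complexity of the Algorithm}

For step~2, consider the polyhedron $\Lambda\subset\R^3$ of lifted disks that separate
$P$ from the vertices of $Q$. Six linear programs, solved in linear time \cite{Meg},
either bound its coordinates or show that it is unbounded. In the second case, a
recession direction of $\Lambda$ gives a nonconstant affine function that is
nonpositive on $P$ and nonnegative at the vertices of $Q$, hence on all of $Q$. Adding
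its positive multiples to the function (\ref{power}) of the disk of step~1 gives
arbitrarily large separating disks.

In the first case we obtain $\bar r$. The lifted candidates of radius at most $\bar r$
form a compact convex set. Order them lexicographically by the coordinates of $(c,t)$,
starting with either coordinate of $c$ or its negative. The predecessors of a candidate
still form a convex set, so Lemma~\ref{ball} and the algorithm of Section~3 apply
unchanged. Four runs give the bounding box in $O(m+n)$ time.

Let $n'$ be the number of vertices of $\Omega$. If $Q$ is a simple polygon, then
$n'=O(n)$, and $\Omega$ is obtained from the visibility polygon of $o$ in $O(n)$ time
\cite{JS}. For arbitrary segments, a projective map turns the boundary of $\Omega$ in
each quadrant about $o$ into a lower envelope of segments. Then $n'=O(n\alpha(n))$, and
$\Omega$ is computed in $O(n\log n)$ time \cite{Her}. The medial axis, step~4 and step~6
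take $O(n')$ time.

In step~5.2, the points whose disks contain $R\cup\{p_1,p_2\}$ form an initial part of
$\Pi$, by Lemma~\ref{between}. We store $\Pi$ in an array, and find $c$ in $O(\log n')$
time by binary search, followed by a computation of constant size on one edge. As
$D(c)$ contains the net, step~5.3 at least halves $S$. Each path thus costs
$O(n'+m+\log m\log n')=O(m+n')$. We obtain the following result.

\begin{theorem}\label{largest}
Let $P$ be any set of $m$ points or segments, and let $Q$ be a simple polygon with $n$
vertices. In deterministic $O(m+n)$ time, one can find a largest circle separating $P$
from $Q$, or report that separating circles do not exist or have unbounded radii. If
$Q$ is an arbitrary set of $n$ possibly crossing segments, the same can be done in
deterministic $O(m+n\log n)$ time.
\end{theorem}

The first bound is optimal. The second matches the $\Omega(n\log n)$ lower bound of
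\cite{OKM,BCDUY}.

\section{Conclusion and Open Problems}

The linear bound for the smallest separating circle requires no connectivity or
ordering of the input, and it holds in every fixed dimension. Among semialgebraic convex
bodies, it extends exactly to the planar ones, the ellipsoids and the simplices. For the
largest circle, linear time is reached as soon as the outer set is a simple polygon.

Theorem~\ref{class} does not give the exact complexity for the remaining bodies, which
may exceed $N\log N$ and depend on the dimension. Theorem~\ref{largest} finds one
globally largest circle, whereas \cite{BCDUY} lists all the locally largest ones; we have
not addressed that task. Finally, Section~5 relies on the medial axis being a tree, so
the largest sphere separating two polyhedra will need another method.

\end{document}
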